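\documentclass[prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsfonts}
\usepackage{hyperref}

\providecommand{\sech}{\operatorname{sech}}
\providecommand{\re}{\operatorname{Re}}
\providecommand{\im}{\operatorname{Im}}
\providecommand{\avg}[1]{\langle #1 \rangle}
\providecommand{\bo}[1]{\mathcal{O}(#1)}
\providecommand{\dd}{\,\mathrm{d}}
\providecommand{\eps}{\epsilon}
\providecommand{\rs}{\rho_\star}

\begin{document}
\title{Analytical theory of drift and perimeter instabilities of dissipative magnetic solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A droplet soliton sustained by a nanocontact spin torque oscillator (NC-STO) can drift out of the contact. The accepted threshold for this instability comes from first order soliton perturbation theory. This work determines the stability of large, weakly damped droplets directly from the Landau-Lifshitz equation, with proof, for every azimuthal mode and with no restriction on the product of damping and radius. One explicit coefficient decides between nonlinear asymptotic stability and instability. It contains a force of second order in the current, absent from earlier modulation equations, that changes the threshold at leading order. For Landau-Lifshitz damping and symmetric spin torque, the droplet is stable below the scaled field $-1/\ln(\sqrt e-1)\approx2.31$ at any fixed current above the sustaining value. At higher fields it is unstable only in a bounded window of currents. Gilbert damping gives a different threshold. Drift is shown to be the longest wave of a phase instability of the droplet wall, which in large contacts also destabilizes the perimeter modes.
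\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Thin ferromagnets with perpendicular anisotropy support localized, precessing states known as droplet solitons.\cite{kosevich} In a nanocontact spin torque oscillator (NC-STO), spin transfer torque (STT)\cite{slonczewski} offsets damping and maintains a dissipative droplet, as was predicted\cite{hsk} and later observed.\cite{mohseni} Such a droplet does not always stay in place. Its escape from the contact, the drift instability, occurs in simulations\cite{hsk} and has been linked to low frequency signals in experiments.\cite{lendinez} It is therefore important to know for which currents and fields the contact holds the droplet.

The analytical answers to date rest on modulation theory. Bookman and Hoefer\cite{bh13} derived equations for the frequency, phase, and center of a stationary droplet. They found that the dissipative droplet is a stable node, with STT returning it to the center of the contact. They subsequently included the droplet's velocity.\cite{bh15} From the enlarged system, Wills, Iacocca, and Hoefer\cite{wills} obtained a threshold current above which the velocity grows, and Moore and Hoefer\cite{moore} built a theory of thermal ejection on the same bifurcation. All of these equations are formal, are of first order in damping and STT, and assume a circular droplet. Perimeter deformations were treated by Xiao \emph{et al.},\cite{xiao} who calculated their frequencies without damping or STT and showed that a tilted polarizer excites them parametrically.

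There is a reason to doubt that first order is enough. In the conservative problem, position and velocity form a Jordan block with eigenvalue zero. A perturbation of size $\alpha$ adds diagonal entries of size $\alpha$, whose product is $\bo{\alpha^2}$. A position dependent force of size $\alpha^2$ contributes just as much to the determinant of the block, and the sign of that determinant decides stability.

Here, we calculate the determinant, and its analogue for each perimeter mode, from the full field equation. The result is a linear modulation equation whose coefficients are proved to be asymptotically exact for weak damping and large radius. We also prove that no other part of the spectrum is unstable, which yields a sharp criterion for nonlinear stability. Spin torque asymmetry and a weak field-like torque are included. The criterion differs from that of Ref.~\onlinecite{wills} in both value and form: there is a critical field below which drift does not occur, and sufficiently large current restores stability. The statements are given in Secs.~\ref{sec:droplet} and \ref{sec:mod}, and the proofs are in the Appendices.

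\section{Model Equation}
\label{sec:model}

In the nondimensional units of Ref.~\onlinecite{bh13}, the unit magnetization $\mathbf m$ of an infinite, very thin film obeys
\begin{equation}
\label{eq:LL}
\begin{split}
\frac{\partial\mathbf m}{\partial t}&=-\mathbf m\times\mathbf h-\alpha\,\mathbf m\times(\mathbf m\times\mathbf h)
+\frac{\sigma V}{1+\nu m_z}\big[\mathbf m\times(\mathbf m\times\mathbf z)-\beta\,\mathbf m\times\mathbf z\big],\\
\mathbf h&=\nabla^2\mathbf m+(m_z+h_0)\mathbf z ,
\end{split}
\end{equation}
with $\mathbf m\to\mathbf z$ at infinity. We use polar coordinates $(\rho,\varphi)$. The function $V$ equals one in the contact $\rho<\rs$ and zero outside. The parameters are the damping $\alpha>0$, the current $\sigma>0$, the applied field $h_0>0$, the STT asymmetry $0\le\nu<1$, and the relative field-like torque $\beta$. The choice $\beta=0$ is the NC-STO model of Refs.~\onlinecite{bh13,wills,moore}. If the damping is instead written in the Gilbert form $\alpha\,\mathbf m\times\partial_t\mathbf m$, solving for $\partial_t\mathbf m$ and rescaling time by $1+\alpha^2$ gives eq.~\eqref{eq:LL} with $\beta=\alpha$. Long range magnetostatic, Oersted, and thermal fields are omitted.

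We hold $h_0$, $\nu$, $\sigma/\alpha$, and $\beta/\alpha$ fixed and consider the limit
\begin{equation}
\label{eq:eps}
\eps=\alpha+1/\rs\to0 .
\end{equation}
No relation between $\alpha$ and $\rs$ is assumed. We take the current to be above its sustaining value, meaning that there is a $p\in(0,1)$ with
\begin{equation}
\label{eq:p}
N(p)=\frac{\alpha h_0}{\sigma},\qquad N(r)=\int_0^r\frac{\mathrm dr'}{1-\nu+2\nu r'} .
\end{equation}
For $\nu=0$, this is simply $p=\alpha h_0/\sigma<1$.

Write $m_z=\tanh Y$, $m_x+im_y=e^{i\Phi}\sech Y$, and $Z=Y+i\Phi$. Then $e^{-Z}$ is a stereographic coordinate, in which damping enters through a complex factor.\cite{lakshmanan} With the abbreviations $\tau=\tanh Y$, $s=\sech Y$, and $\eta=1/(1+\nu\tau)$, eq.~\eqref{eq:LL} becomes
\begin{equation}
\label{eq:Z}
\frac{\partial_tZ}{\alpha+i}=\nabla^2Z-\tau(\nabla Z\cdot\nabla Z-1)+h_0-\tilde\sigma V\eta ,
\end{equation}
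where
\begin{equation}
\tilde\sigma=\frac{\sigma(1-i\beta)}{\alpha+i}=\sigma_2-i\sigma_1,\qquad
\sigma_1=\frac{\sigma(1+\alpha\beta)}{1+\alpha^2},\qquad
\sigma_2=\frac{\sigma(\alpha-\beta)}{1+\alpha^2}.
\end{equation}
Note that $\sigma_1=\bo\alpha$ and $\sigma_2=\bo{\alpha^2}$.

\section{Dissipative Droplet Solution}
\label{sec:droplet}

A dissipative droplet\cite{hsk} is a solution $Z=Y(\rho)+i\Phi_0(\rho)+i\Omega t$. Let $u=\Phi_0'$ and $P=Y'+iu$, where primes denote $\rho$ derivatives. Equation~\eqref{eq:Z} reduces to
\begin{equation}
\label{eq:riccati}
P'+\frac P\rho-\tau(P^2-1)=f+\tilde\sigma V\eta,\qquad f=\frac{i\Omega}{\alpha+i}-h_0 .
\end{equation}
The stability analysis needs an exact solution with bounds that are uniform in the limit \eqref{eq:eps}. Appendix~\ref{app:droplet} constructs one for all sufficiently small $\eps$, and ``the droplet'' will always mean this solution. It satisfies
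\begin{equation}
\label{eq:profile}
P=\frac{I_1(\rho)}{I_0(\rho)}+\bo\eps,\qquad u=\bo\alpha,\qquad \Omega=h_0+\bo\eps ,
\end{equation}
uniformly in $\rho$, where $I_0$ and $I_1$ are modified Bessel functions. Let $R$ be the radius at which $m_z=0$, and set
\begin{equation}
x=\rho-R,\qquad r=\tfrac12(1+\tanh x).
\end{equation}
For bounded $x$ we have $Y=x+o(1)$, the familiar circular domain wall.\cite{ivanov,bh13} The edge of the contact lies at $r=p+o(1)$. Thus $p$ is the fraction of the wall, weighted by $\sech^2x$, that the contact covers.

The droplet also carries a radial spin current, which connects the region of gain to the region of loss. For bounded $x$,
\begin{equation}
\label{eq:current}
s^2u=-2\sigma J(r)+o(\alpha),\qquad J(r)=N(\min\{r,p\})-rN(p).
\end{equation}
This current is the source of the second order force.

\section{Modulation Equations}
\label{sec:mod}

We now perturb the droplet by $\delta Y=a(\rho)e^{\lambda t}\cos n\varphi$ and $\delta\Phi=b(\rho)e^{\lambda t}\cos n\varphi$, with $n=0,1,2,\dots$. The modes proportional to $\sin n\varphi$ obey the same equations. Introduce the weight $w$, proportional to $\rho s^2$ and normalized by $\int_0^\infty w\dd\rho=1$, and define
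\begin{equation}
\label{eq:ops}
\begin{gathered}
Q=Q_r+iQ_i=s^2(P^2-1)+\tilde\sigma V\eta_Y,\qquad \eta_Y=\mathrm d\eta/\mathrm dY,\\
B_nb=-\frac{(wb')'}{w}+\frac{n^2}{\rho^2}b,\qquad A_n=B_n+Q_r .
\end{gathered}
\end{equation}
With $\Lambda=\lambda/(1+\alpha^2)$, the exact linearization of eq.~\eqref{eq:Z} is
\begin{subequations}
\label{eq:evp}
\begin{align}
\Lambda(\alpha a+b)+A_na-2\tau ub'&=0,\label{eq:evpa}\\
\Lambda(\alpha b-a)+B_nb+2\tau ua'+Q_ia&=0.\label{eq:evpb}
\end{align}
\end{subequations}
Its slow eigenvalues are expressed through
\begin{equation}
\label{eq:coeffs}
k=\frac n\rs,\qquad \kappa=\frac{n^2-1}{\rs^2},\qquad
\Gamma=\frac{2\sigma p(1-p)}{1-\nu+2\nu p},\qquad D=\alpha-\beta-\sigma S,
\end{equation}
where
\begin{equation}
\label{eq:S}
S=\frac12\int_0^1\frac{(2r-1)\,J(r)\,(\mathbf 1_{r>p}-r)}{r^2(1-r)^2}\dd r .
\end{equation}
The ratios $\Gamma/\alpha$ and $D/\alpha$ do not depend on $\eps$.

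\medskip\noindent\textbf{Theorem.} \emph{There is a constant $\lambda_0>0$ for which the following hold.}

\emph{(i) If $\eps+k$ is sufficiently small, eqs.~\eqref{eq:evp} have exactly two eigenvalues $\lambda_\pm$ in $|\lambda|<\lambda_0$, counted with multiplicity. As $\eps+k\to0$,}
\begin{align}
\lambda_++\lambda_-&=-\Gamma+o(\alpha),\label{eq:sum}\\
\lambda_+\lambda_-&=k^2\big[\kappa+\Gamma D+o(|\kappa|+\alpha^2)\big].\label{eq:prod}
\end{align}

\emph{(ii) Given $k_0>0$, if $\eps$ is sufficiently small, every eigenvalue with $k\ge k_0$ or $|\lambda|\ge\lambda_0$ has negative real part.}

\emph{(iii) Let $\eps$ be sufficiently small. If $D>0$, every solution of eq.~\eqref{eq:LL} that starts close enough to the droplet converges to it exponentially, up to a constant shift of phase. If $D<0$, the droplet is orbitally unstable. Distance is measured by the $H^{3/2}(\mathbb R^2)$ norm of the difference in $e^{-Z}$.}
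\medskip

Part (i) is proved in Appendix~\ref{app:mod}, and parts (ii) and (iii) in Appendix~\ref{app:rest}. On the invariant subspace belonging to $\lambda_\pm$, the Cayley-Hamilton theorem shows that the amplitude $q_n$ of the wall displacement obeys the modulation equation
\begin{equation}
\label{eq:mod}
\frac{d^2q_n}{dt^2}+\Gamma\frac{dq_n}{dt}+\frac{n^2}{\rs^2}\left(\frac{n^2-1}{\rs^2}+\Gamma D\right)q_n=0 ,
\end{equation}
with the errors in its coefficients given by \eqref{eq:sum} and \eqref{eq:prod}. For $n=0$, the eigenvalues are $0$, due to phase invariance, and $-\Gamma+o(\alpha)$. The latter confirms the radial stability found in Ref.~\onlinecite{bh13}.

\subsection{Drift Mode}
\label{sec:drift}

For $n=1$, the amplitude $q_1$ is the displacement of the droplet's center. The product \eqref{eq:prod} is then much smaller than $\Gamma^2$, so that
\begin{equation}
\label{eq:drift}
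\lambda_-=-\Gamma+o(\alpha),\qquad \lambda_+=-\frac{D+o(\alpha)}{\rs^2}.
\end{equation}
The fast rate is the attraction to the contact found in Ref.~\onlinecite{bh13}. The slow rate decides stability.

For the rest of this section we take $\nu=0$, so that $p=\alpha h_0/\sigma$. Then $J=(1-p)r$ for $r<p$ and $J=p(1-r)$ for $r>p$, and eq.~\eqref{eq:S} gives
\begin{equation}
\label{eq:H}
\begin{gathered}
S=\frac{1-p}2\int_0^p\frac{1-2r}{(1-r)^2}\dd r+\frac p2\int_p^1\frac{2r-1}{r^2}\dd r=H(p)-\frac12,\\
H(p)=-p\ln p-(1-p)\ln(1-p).
\end{gathered}
\end{equation}
The droplet is therefore unstable when
\begin{equation}
\label{eq:criterion}
\sigma\,[2H(p)-1]>2(\alpha-\beta),
\end{equation}
and asymptotically stable when the inequality is reversed.

This can be compared directly with first order theory at $\beta=0$. Equations (10) and (12) of Ref.~\onlinecite{wills} give the fixed point relation and the velocity eigenvalue for a droplet of radius $1/\omega$. With $2\tilde p=1+\tanh(\rs-1/\omega)$, they read
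\begin{equation}
\alpha(h_0+\omega)=\sigma\big[\tilde p-\tfrac12\omega H(\tilde p)\big],\qquad
\lambda_v=\omega\big[\sigma\tilde p-\alpha(h_0+2\omega)\big].
\end{equation}
Hence $\lambda_v=\omega^2[\sigma H(\tilde p)/2-\alpha]$. Since $\tilde p\to p$, first order theory predicts instability when
\begin{equation}
\label{eq:old}
\sigma H(p)>2\alpha .
\end{equation}
The criteria \eqref{eq:criterion} and \eqref{eq:old} disagree by an amount that does not vanish as $\eps\to0$. For example, $h_0=3/2$ and $\sigma=4\alpha$ give $H\approx0.662$. This point is unstable according to \eqref{eq:old}, but the Theorem shows that it is asymptotically stable.

The discrepancy amounts to one missing term. The rates \eqref{eq:drift} are recovered if the linearized equations of Ref.~\onlinecite{wills} for the center $\boldsymbol\xi$ and velocity $\mathbf v$ are amended to
\begin{equation}
\label{eq:amended}
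\frac{d\boldsymbol\xi}{dt}=\mathbf v-\Gamma\boldsymbol\xi,\qquad
\frac{d\mathbf v}{dt}=\lambda_v\mathbf v-\frac{\sigma\Gamma\,[1-H(p)]}{2\rs^2}\,\boldsymbol\xi .
\end{equation}
The last term is quadratic in the current. It is always restoring because $H\le\ln2<1$.

The stability diagram changes qualitatively. For $\beta=0$, the condition \eqref{eq:criterion} is $(2H-1)/p>2/h_0$. The derivative of the left side is $[1+2\ln(1-p)]/p^2$, so there is a single maximum, at $p=1-e^{-1/2}$. Evaluating it gives the critical field
\begin{equation}
\label{eq:hc}
h_{\mathrm c}=-\frac1{\ln(\sqrt e-1)}\approx2.311 .
\end{equation}
For $h_0<h_{\mathrm c}$, we have $D>0$ at every $\sigma>\alpha h_0$. For $h_0>h_{\mathrm c}$, we have $D<0$ on a single bounded interval of currents. This interval is contained in the one where $H(p)>1/2$, which is approximately
\begin{equation}
\label{eq:window}
1.25<\frac{\sigma}{\alpha h_0}<5.01 .
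\end{equation}
In contrast, \eqref{eq:old} predicts instability at every field once the current is large enough.

For Gilbert damping, $\beta=\alpha$, the criterion \eqref{eq:criterion} is $H(p)>1/2$. The droplet is then unstable throughout the window \eqref{eq:window} and stable outside it, at every field $h_0>0$.

\subsection{Perimeter Modes}
\label{sec:perimeter}

For $n\ge2$, the term $\kappa$ in eq.~\eqref{eq:mod} represents wall tension. When $\alpha\rs^2\to0$ at fixed $n$, the modes oscillate with the frequency $n\sqrt{n^2-1}/\rs^2$ of Ref.~\onlinecite{xiao}. Equation~\eqref{eq:sum} adds their decay rate, $\Gamma/2$, which comes from STT at the edge of the contact. For larger damping they become overdamped. If $D<0$, mode $n\ge1$ grows when
\begin{equation}
\label{eq:band}
n^2-1<\Gamma|D|\rs^2\,[1+o(1)] .
\end{equation}
Drift is thus always the first instability to appear, but it is the only one just when $\alpha\rs$ is not too large. For $\beta=\alpha$ and $p=1/2$, the elliptical mode $n=2$ also grows once $\sigma\rs$ exceeds $[6/(\ln2-\frac12)]^{1/2}\approx5.57$. No tilt of the polarizer or parametric resonance is involved.

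For $k=\bo\alpha$, the slow root of eq.~\eqref{eq:mod} is, to leading order,
\begin{equation}
\label{eq:phase}
\lambda_+\sim-Dk^2-k^2\kappa/\Gamma .
\end{equation}
When $\alpha\rs\gg1$, we have $\kappa\sim k^2$ over most of the band \eqref{eq:band}. Equation~\eqref{eq:phase} is then the dispersion relation of phase diffusion in a chain of oscillators,\cite{kuramoto} with $D$ the diffusion coefficient along the wall. For $D<0$, the largest growth rate is $\Gamma D^2/4$, attained at $k^2=\Gamma|D|/2$. In such a contact the fastest growing disturbance is a corrugation of the perimeter.

\section{Discussion}
\label{sec:discussion}

The coefficient $D$ has a simple interpretation, which also provides an independent, formal check of eq.~\eqref{eq:H}. Take $\nu=0$ and neglect the curvature term $P/\rho$ in eq.~\eqref{eq:riccati}. Multiply the real part of that equation by $s^2Y'$, integrate across the wall, and insert the current \eqref{eq:current}. This gives a second order shift of the local precession frequency,
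\begin{equation}
\re f\approx\frac12\int\tau u^2s^2\dd x-\sigma_2p
\approx\frac{\sigma^2}2\big[(1-p)^2\ln(1-p)-p^2\ln p\big]-\sigma(\alpha-\beta)p .
\end{equation}
Moving the wall outward changes $p$ at the rate $\mathrm dp/\mathrm dR=-2p(1-p)$, and the resulting derivative of the shift is exactly $\Gamma D$. A displaced droplet therefore precesses at different rates on its two sides. The phase difference that accumulates propels it toward the center if $D>0$ and away from the center if $D<0$.

The Landau-Lifshitz and Gilbert forms of the model differ by terms of order $\alpha^2$. They have the same first order modulation equations but different thresholds, so no first order theory can give the threshold for both. In practice, the form of the damping must be specified when a simulation is compared with theory. A field-like torque as small as $\alpha$ times the STT also matters, and a sufficiently negative $\beta/\alpha$ makes $D$ positive. The saddles used to estimate thermal ejection in Ref.~\onlinecite{moore} bifurcate from the first order threshold, so those estimates should be revisited with the second order force included.

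The Theorem is asymptotic. It does not say how small $\eps$ must be, and experimental radii $\rs\approx5$--$8$\cite{wills} may require significant corrections. The required smallness depends on the fixed parameters. In particular, we do not treat the borderline $D=0$ or the immediate neighborhood of the minimum sustaining current. We also do not determine the state reached after an instability, or the influence of Oersted and long range dipolar fields. No simulations were performed. Equation~\eqref{eq:drift} shows that a numerical test of the drift threshold must extend to times of order $\rs^2/\alpha$.

\section{Conclusion}
\label{sec:conclusion}

We have obtained the sharp stability criterion for a large, weakly damped droplet in a NC-STO from the full Landau-Lifshitz equation. The droplet is asymptotically stable when the phase diffusion coefficient $D$ of its wall is positive and unstable when $D$ is negative. This coefficient includes a second order effect of the droplet's internal spin current, which replaces the first order drift threshold by a bounded window of unstable currents. The same coefficient governs the perimeter modes, so drift and shape instabilities are described by the single modulation equation \eqref{eq:mod}.

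\appendix

\section{Droplet Calculation}
\label{app:droplet}

In the Appendices, $c$ and $C$ are positive constants independent of $\eps$ and $n$. We write $\avg F=\int_0^\infty Fw\dd\rho$ and $\|F\|^2=\avg{|F|^2}$.

The function $P_0=I_1/I_0$ increases from $0$ to $1$ and satisfies
\begin{equation}
P_0'+P_0/\rho=1-P_0^2\le C/(1+\rho).
\end{equation}
Fix $R$ with $\rs-R$ in a bounded interval, and regard $f$ in eq.~\eqref{eq:riccati} as unknown. We seek $P=P_0+U$ and $Y=\int_R^\rho\re P\dd\rho$, with $U$ continuous and $\sup|U|\le K\eps$. The constant $K$ is chosen below. The mean of $P_0$ over $(0,R)$ tends to one and $P_0$ is increasing, so $Y/x\ge1/2$ for small $\eps$.

The logarithmic derivative $w'/w=1/\rho-2\tau Y'$ is at least $c$ for $x<-1$, at most $-c$ for $x>1$, and bounded in between. Therefore
\begin{equation}
\label{eq:weight}
w(\rho_2)\le Ce^{-c|\rho_2-\rho_1|}\,w(\rho_1)\qquad\text{whenever $\rho_1$ lies between $R$ and $\rho_2$.}
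\end{equation}
In particular, $w\le Ce^{-c|x|}$. As $\eps\to0$, we have $w\to\frac12\sech^2x$ locally uniformly, that is, $w\dd\rho\to\mathrm dr$. Limits of averages below follow by dominated convergence.

Let $\tau_0$ and $w_0$ denote $\tau$ and $w$ for $U=0$. Equation~\eqref{eq:riccati} is equivalent to
\begin{equation}
\label{eq:U}
\begin{gathered}
(w_0U)'=w_0\,(f+F[U]),\\
F[U]=\tilde\sigma V\eta-(1+\tau_0)(1-P_0^2)+(\tau-\tau_0)(P^2-1)+\tau_0U^2 .
\end{gathered}
\end{equation}
We choose $f=-\int_0^\infty w_0F\dd\rho$, so that
\begin{equation}
\label{eq:map}
U=\frac1{w_0}\int_0^\rho w_0(f+F)\dd\rho=-\frac1{w_0}\int_\rho^\infty w_0(f+F)\dd\rho .
\end{equation}
Use the first form for $\rho<R$ and the second for $\rho>R$. By \eqref{eq:weight}, the right side is bounded by $C\min\{\rho,1\}\sup|F|$.

Since $1+\tau_0\le2e^{-|x|}$ for $x<0$, we have $\sup|F[0]|\le C\eps$. Changing $U$ by $\delta U$ changes $\tau$ and $\eta$ by at most $C|x|e^{-|x|}\sup|\delta U|$. Also, $|P^2-1|\le C[K\eps+1/(1+\rho)]$ and $|x|e^{-|x|}/(1+\rho)\le C/R$. Hence $F$ has Lipschitz constant $\bo\eps$ on the ball $\sup|U|\le K\eps$. For a sufficiently large fixed $K$ and small $\eps$, \eqref{eq:map} is a contraction of this ball. Its fixed point depends continuously on $R$ and has $f=\bo\eps$.

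The imaginary part of eq.~\eqref{eq:riccati} is
\begin{equation}
\label{eq:g}
(wu)'=-gw,\qquad g=\sigma_1V\eta-\im f .
\end{equation}
Because $wu$ vanishes at both ends, $\im f=\sigma_1\avg{V\eta}$. The definition of $f$ then gives
\begin{equation}
h_0=\frac{\im f}\alpha-\re f=\frac\sigma\alpha N\!\left(\frac{1+\tanh(\rs-R)}2\right)+o(1),\qquad
\Omega=(1+\alpha^2)\frac{\im f}{\alpha}.
\end{equation}
The function $N$ is strictly increasing. By the intermediate value theorem, $R$ can be chosen to produce the prescribed $h_0$, and then $\rs-R\to x_\star=\operatorname{artanh}(2p-1)$. Integrating \eqref{eq:g} and using $w\dd\rho\to\mathrm dr$ gives eq.~\eqref{eq:current}. Equations \eqref{eq:riccati}, \eqref{eq:weight}, and \eqref{eq:g} also give
\begin{equation}
\label{eq:bounds}
\begin{gathered}
|u|\le C\alpha\min\{\rho,1\},\qquad |u'|+|g|+|Q_i|\le C\alpha,\qquad |Q_r|\le C\eps,\\
|Y'|\le C\min\{\rho,1\},\qquad |Y'-1|+|Y''|\le C\big[\eps+1/(1+\rho)\big].
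\end{gathered}
\end{equation}

We record two further facts for later use. First, define $G=g\tau-\frac12\sigma_1V\eta_Y$. Since $Q_i=2s^2Y'u-\sigma_1V\eta_Y$, eq.~\eqref{eq:g} implies
\begin{equation}
\label{eq:G}
\frac{(w\tau u)'}{w}=\frac{Q_i}2-G .
\end{equation}
Hence $\avg{Q_i}=2\avg G$. Using $\mathrm d(s^2)/\mathrm dY=-2\tau s^2$ and $\avg\tau\to0$, we find
\begin{equation}
\label{eq:Gmean}
\avg{Q_i}=2\avg G=-\frac\sigma2\int_{-\infty}^{x_\star}\frac{\mathrm d}{\mathrm dx}\left(\frac{\sech^2x}{1+\nu\tanh x}\right)\mathrm dx+o(\alpha)=-\Gamma+o(\alpha).
\end{equation}
Second, differentiating eq.~\eqref{eq:riccati} gives the exact translation identities
\begin{subequations}
\begin{align}
A_1Y'&=2\tau uu'+\sigma_2\eta_\star\delta_\star,\label{eq:ida}\\
B_1u+2\tau uY''+Q_iY'&=-\sigma_1\eta_\star\delta_\star .\label{eq:idb}
\end{align}
\end{subequations}
Here $\delta_\star=-V'$ is the Dirac mass at $\rs$, and $\eta_\star$ is the value of $\eta$ there. Note that $\sigma\eta_\star w(\rs)=\Gamma+o(\alpha)$.

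\section{Modulation Equations Derivation}
\label{app:mod}

We interpret eqs.~\eqref{eq:evp} weakly, in the space of radial functions with finite norm
\begin{equation}
\|\psi\|_n^2=\|\psi\|^2+\|\psi'\|^2+\|n\psi/\rho\|^2 .
\end{equation}
Write $\psi(\rho)-\psi(R)$ as the integral of $\psi'$, multiply by $\sqrt{w(\rho)}$, and apply \eqref{eq:weight} and Young's convolution inequality. This gives the uniform Hardy inequality
\begin{equation}
\label{eq:hardy}
\|\psi-\psi(R)\|\le C\|\psi'\| .
\end{equation}
Throughout this Appendix, $o(1)$ refers to the limit $\eps+k\to0$.

\subsection{Reduction to two dimensions}

Take the trial functions $e_1=Y'$ for $a$ and $e_2=\min\{\rho,1\}$ for $b$. By \eqref{eq:weight} and \eqref{eq:bounds},
\begin{equation}
\label{eq:trial}
\|e_j-1\|+\|e_j'\|+\|ne_j/\rho\|=o(1),
\end{equation}
and $\|e_2'\|$ is exponentially small in $\rs$. Decompose
\begin{equation}
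a=a_0e_1+\tilde a,\qquad b=b_0e_2+\tilde b,\qquad \avg{e_1\tilde a}=\avg{e_2\tilde b}=0 .
\end{equation}
By \eqref{eq:hardy} and \eqref{eq:trial}, $\|\tilde a\|\le C\|\tilde a'\|$ and $\|\tilde b\|\le C\|\tilde b'\|$. Since $Q_r=\bo\eps$, the quadratic forms of $A_n$ and $B_n$ are bounded below by $c\|\cdot\|_n^2$ on these complements.

We embed eqs.~\eqref{eq:evp} as the case $\theta=1$ of the family
\begin{equation}
T(\Lambda,\theta)=\begin{pmatrix}A_n&\Lambda\\-\Lambda&B_n\end{pmatrix}
+\theta\begin{pmatrix}\alpha\Lambda&-2\tau u\,\partial_\rho\\2\tau u\,\partial_\rho+Q_i&\alpha\Lambda\end{pmatrix},\qquad0\le\theta\le1,
\end{equation}
with the droplet held fixed. Let subscript $0$ refer to the trial functions and $\perp$ to their complement. For $|\Lambda|\le\lambda_0$ with $\lambda_0$ a small constant, $T_{\perp\perp}$ is coercive and so has a uniformly bounded inverse. Eliminating $(\tilde a,\tilde b)$ leaves the $2\times2$ Schur complement
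\begin{equation}
M(\Lambda,\theta)=T_{00}-T_{0\perp}T_{\perp\perp}^{-1}T_{\perp0},
\end{equation}
which is analytic in $\Lambda$. By the standard Feshbach-Grushin reduction,\cite{sz} the eigenvalues in the disk are the zeros of $\det M$, with the same multiplicities.

The couplings $T_{0\perp}$ and $T_{\perp0}$ are $o(1)$. Indeed, $A_ne_1$ and $B_ne_2$ are $o(1)$ in the dual norm by \eqref{eq:trial}. The $\theta$ terms are $\bo\alpha$. The remaining terms involve $\avg{e_2\tilde a}=\avg{(e_2-e_1)\tilde a}$ and $\avg{e_1\tilde b}=\avg{(e_1-e_2)\tilde b}$, and $\|e_1-e_2\|=o(1)$. Because $\partial_\theta T=\bo\alpha$, the $\theta$ derivative of the second term in $M$ is $o(\alpha)$. Using \eqref{eq:Gmean} and \eqref{eq:trial}, we obtain
\begin{equation}
\label{eq:M}
M=\begin{pmatrix}0&\Lambda\\-\Lambda&0\end{pmatrix}+o(1),\qquad
\partial_\theta M=\begin{pmatrix}\alpha\Lambda&0\\-\Gamma&\alpha\Lambda\end{pmatrix}+o(\alpha),
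\end{equation}
uniformly in $\Lambda$ and $\theta$. By Rouch\'e's theorem, $\det M$ has exactly two zeros $\Lambda_\pm(\theta)$ in the disk, and both are $o(1)$. The factor $1+\alpha^2$ between $\lambda$ and $\Lambda$ does not affect the statement of the Theorem.

\subsection{Sum of the eigenvalues}

At $\theta=0$, the substitution $(\Lambda,b)\to(-\Lambda,-b)$ shows that $\det M$ is even in $\Lambda$, so $\Lambda_++\Lambda_-=0$. Differentiating the contour integral for the sum of the zeros and using \eqref{eq:M} gives
\begin{equation}
\frac{\mathrm d}{\mathrm d\theta}(\Lambda_++\Lambda_-)
=-\frac1{2\pi i}\oint_{|\Lambda|=\lambda_0}\operatorname{tr}\big(M^{-1}\partial_\theta M\big)\dd\Lambda
=-\frac1{2\pi i}\oint_{|\Lambda|=\lambda_0}\Big[\frac\Gamma\Lambda+o(\alpha)\Big]\mathrm d\Lambda .
\end{equation}
The right side is $-\Gamma+o(\alpha)$. Integration over $0\le\theta\le1$ proves eq.~\eqref{eq:sum}.

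\subsection{Product of the eigenvalues}

For $n=0$, the pair $(a,b)=(0,1)$ solves \eqref{eq:evp} with $\Lambda=0$, so \eqref{eq:prod} holds. Now let $n\ge1$ and $\theta=1$. The function $\det M/[(\Lambda-\Lambda_+)(\Lambda-\Lambda_-)]$ is analytic in the disk and equals $1+o(1)$ on its boundary. By the maximum principle,
\begin{equation}
\label{eq:det0}
\Lambda_+\Lambda_-=[1+o(1)]\det M(0,1).
\end{equation}
It remains to evaluate the entries of $M(0,1)$. We use the estimate
\begin{equation}
\label{eq:centrifugal}
\big|\avg{(\rho^{-2}-\rs^{-2})e_j\psi}\big|\le C\rs^{-3}\|\psi\|_n .
\end{equation}
On $\rho>R/2$, this follows from $|\rho^{-2}-\rs^{-2}|\le C(1+|x|)\rs^{-3}$. On $\rho<R/2$, it follows from $|e_j|\le C\rho$, the bound $\|\psi/\rho\|\le\|\psi\|_n$, and the exponential smallness of $w$.

For the second column, set $(a_0,b_0)=(0,1)$. Test \eqref{eq:evpa} with $\tilde a$ and \eqref{eq:evpb} with $\tilde b$. Using \eqref{eq:centrifugal} and $\|e_2'\|\le C\rs^{-3}\le Ck^2/\rs$, we get
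\begin{equation}
\|\tilde a\|_n\le C\alpha\big(k^2/\rs+\|\tilde b\|_n\big),\qquad
\|\tilde b\|_n\le C\big(k^2/\rs+\alpha\|\tilde a\|_n\big).
\end{equation}
Thus $\|\tilde b\|_n=\bo{k^2/\rs}$ and $\|\tilde a\|_n=\bo{\alpha k^2/\rs}$. Testing the same equations with $e_1$ and $e_2$ gives
\begin{equation}
\label{eq:col2}
M_{12}=\bo{\alpha k^2/\rs},\qquad M_{22}=k^2[1+o(1)] .
\end{equation}

For the first column, set $(a_0,b_0)=(1,0)$. By \eqref{eq:ida},
\begin{equation}
A_ne_1=(n^2-1)Y'/\rho^2+2\tau uu'+\sigma_2\eta_\star\delta_\star .
\end{equation}
Together with \eqref{eq:centrifugal}, this gives $|\avg{\tilde aA_ne_1}|\le C(\alpha^2+\kappa/\rs)\|\tilde a\|_n$. Testing as before,
\begin{equation}
\|\tilde a\|_n\le C\big(\alpha^2+\kappa/\rs+\alpha\|\tilde b\|_n\big),\qquad
\|\tilde b\|_n\le C\alpha\big(1+\|\tilde a\|_n\big).
\end{equation}
Thus $\|\tilde b\|_n=\bo\alpha$, $\|\tilde a\|_n=\bo{\alpha^2+\kappa/\rs}$, and $M_{21}=\bo\alpha$. With $\phi=\tilde b-u$,
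\begin{equation}
\label{eq:M11}
\begin{split}
M_{11}&=\avg{e_1A_ne_1}+\avg{\tilde aA_ne_1}-2\avg{Y'\tau u\tilde b'}\\
&=\kappa+(\alpha-\beta)\Gamma-2\avg{Y'\tau u\phi'}+o(\kappa+\alpha^2).
\end{split}
\end{equation}

To find $\phi$, note that the left side of \eqref{eq:evpb} equals $M_{21}e_2/\avg{e_2^2}$ by construction. Subtracting \eqref{eq:idb} gives
\begin{equation}
\label{eq:phi}
B_n\tilde b-B_1u=\sigma_1\eta_\star\delta_\star+\frac{M_{21}}{\avg{e_2^2}}e_2+o(\alpha)
\end{equation}
in the dual norm. The functions $\sqrt w\,\phi'/\sigma$, extended by zero to $x<-R$, are bounded in $L^2(\mathbb R)$. Along any sequence with $\eps+k\to0$, pass to a subsequence on which they converge weakly and $M_{21}/\sigma$ converges. Divide \eqref{eq:phi} by $\sigma$ and test with functions of compact support in $x$. The limit $\phi_\infty'$ of $\phi'/\sigma$ satisfies
\begin{equation}
-(\phi_\infty'\sech^2x)'=\frac{2\Gamma}\sigma\,\delta(x-x_\star)+C_1\sech^2x
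\end{equation}
for some constant $C_1$. Hence $\phi_\infty'\sech^2x$ has limits as $x\to\pm\infty$. Both must vanish, because $\phi_\infty'\sech x$ is square integrable. This fixes $C_1$ and the constant of integration:
\begin{equation}
\phi_\infty'\sech^2x=-\frac{2\Gamma}\sigma\,(\mathbf 1_{r>p}-r).
\end{equation}
The limit does not depend on the subsequence.

The other factor in \eqref{eq:M11}, $\sqrt w\,Y'\tau u/\sigma$, converges strongly in $L^2$ by \eqref{eq:current}, \eqref{eq:bounds}, and dominated convergence. Using $\tanh x=2r-1$, $\sech^2x=4r(1-r)$, and $w\dd\rho\to\mathrm dr$, we obtain
\begin{equation}
2\avg{Y'\tau u\phi'}=2\int_0^1(2r-1)\,\frac{2\sigma J(r)}{4r(1-r)}\,\frac{2\Gamma(\mathbf 1_{r>p}-r)}{4r(1-r)}\dd r+o(\alpha^2)=\sigma\Gamma S+o(\alpha^2).
\end{equation}
Therefore $M_{11}=\kappa+\Gamma D+o(\kappa+\alpha^2)$. By \eqref{eq:col2}, $M_{12}M_{21}=\bo{\alpha^2k^2/\rs}$. Substitution into \eqref{eq:det0} proves eq.~\eqref{eq:prod} and completes part (i).

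\section{Remaining Spectrum and Nonlinear Stability}
\label{app:rest}

\subsection{Fast modes}

The proof of part (ii) uses a Krein signature identity, a familiar tool for dissipative perturbations of Hamiltonian systems.\cite{mackay} Suppose that (ii) fails. Then there is a sequence $\eps\to0$ with eigenvalues satisfying $\re\Lambda\ge0$ and $|\Lambda|+k\ge c_1$ for a fixed $c_1>0$. Constants in this subsection may depend on $c_1$. By complex conjugation, we may assume $\im\Lambda\ge0$. Normalize $\|a\|^2+\|b\|^2=1$ and set $z_\pm=(a\pm ib)/\sqrt2$. Equations~\eqref{eq:evp} become
\begin{equation}
\label{eq:z}
(\alpha\mp i)\Lambda z_\pm+B_nz_\pm\pm2i\tau uz_\pm'+(Q_r\pm iQ_i)\frac a{\sqrt2}=0 .
\end{equation}

First we show that $z_+$ is small. Since $\re[(\alpha-i)\Lambda]\ge0$,
\begin{equation}
\big|\avg{\bar z_+[B_n+(\alpha-i)\Lambda]z_+}\big|\ge\tfrac1{\sqrt2}\big(\|z_+'\|^2+\|nz_+/\rho\|^2+|\Lambda|\,\|z_+\|^2\big)\ge c\|z_+\|_n^2 .
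\end{equation}
The last inequality is immediate if $|\Lambda|\ge c_1/2$. Otherwise $k\ge c_1/2$, so $\|nz_+/\rho\|$ controls $z_+$ on $|x|<1$, and \eqref{eq:hardy} controls the rest. Equations \eqref{eq:z} and \eqref{eq:bounds} now give $\|z_+\|_n=\bo\eps$, and hence $\|z_-\|\to1$.

Next, test \eqref{eq:evpa} with $\bar a$ and \eqref{eq:evpb} with $\bar b$, add, and take the imaginary part. With $\mathcal K=2\im(\bar ab)=|z_-|^2-|z_+|^2$, the result is
\begin{equation}
\label{eq:krein}
\alpha\im\Lambda+\avg{\mathcal K}\re\Lambda=\avg{\tau u\mathcal K'}+\tfrac12\avg{Q_i\mathcal K}=\avg{G\mathcal K},
\end{equation}
where the last step is an integration by parts using \eqref{eq:G}. The left side is nonnegative because $\avg{\mathcal K}\to1$. Since $|G|\le C\alpha$, it follows that $\im\Lambda$ is bounded, $\re\Lambda\to0$, and
\begin{equation}
\label{eq:contra}
\liminf\avg{G|z_-|^2}/\sigma\ge0 .
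\end{equation}

Because $\Lambda$ is bounded, \eqref{eq:z} shows that $\|z_-\|_n$ is bounded. Along a subsequence, $z_-$ converges locally uniformly in $x$ to a function $z_\infty$ with $\psi=z_\infty\sech x\in L^2(\mathbb R)$. If $k\to\infty$, then $z_\infty=0$. Otherwise we may assume that $\im\Lambda-k^2$ converges to some $E$, and \eqref{eq:z} gives
\begin{equation}
-\psi''+(1-2\sech^2x)\psi=E\psi .
\end{equation}
The only square integrable eigenfunction of this P\"oschl-Teller operator is $\sech x$. In both cases, therefore, $z_\infty$ is a constant.

Now choose a large fixed $L$. For $x>L$, $G/\sigma$ is close to $-N(p)<0$. For $x<-L$, it is close to $N(p)-1/(1-\nu)<0$. Thus $G/\sigma\le-c$ on $|x|>L$. On $|x|<L$, the function $|z_-|^2$ tends to a constant, and by \eqref{eq:Gmean} the weighted mean of $G/\sigma$ over this interval is also at most $-c$. Adding the two regions gives $\limsup\avg{G|z_-|^2}/\sigma\le-c$. This contradicts \eqref{eq:contra} and proves part (ii).

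\subsection{Nonlinear stability}

In terms of $W=e^{-Z}$, eq.~\eqref{eq:Z} reads
\begin{equation}
\label{eq:W}
\partial_tW=(\alpha+i)\left[\nabla^2W-\frac{2\bar W\,\nabla W\cdot\nabla W}{1+|W|^2}-(\tau+h_0-\tilde\sigma V\eta)W\right],\qquad
\tau=\frac{1-|W|^2}{1+|W|^2}.
\end{equation}
For $\alpha>0$, this is a semilinear parabolic equation in $L^2(\mathbb R^2)$. Its nonlinearity is smooth from $H^{3/2}$ to $L^2$, by the embeddings $H^{3/2}\subset L^\infty$ and $H^{1/2}\subset L^4$. The droplet is a periodic orbit in $H^2$ that decays exponentially in space.

In the precessing frame, the linearization of \eqref{eq:W} is sectorial and is a relatively compact perturbation of $(\alpha+i)(\nabla^2-1-h_0)+i\Omega$. Its spectrum in $\re\lambda\ge-\alpha(1+h_0)/2$ therefore consists of finitely many eigenvalues. For fixed $\eps$, the functions $e^{-Y}$ and $\sech Y$ are comparable, so the relation $\delta W=-W\delta Z$ identifies these eigenvalues with those of \eqref{eq:evp}. The Floquet multipliers of the orbit are $e^{2\pi\lambda/\Omega}$.

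Suppose $D>0$. Choose $k_0$ and $\eps$ so small that, for $n\ge1$ and $k<k_0$, the sum \eqref{eq:sum} is negative and the product \eqref{eq:prod} is positive. The two eigenvalues are real or complex conjugate, so both have negative real part. For $n=0$, one eigenvalue is zero and simple, and the other is negative. Part (ii) covers all remaining eigenvalues. Suppose instead that $D<0$. For $n=1$ the product \eqref{eq:prod} is then negative, so there is a positive eigenvalue.

We conclude with the principle of linearized stability for periodic orbits of semilinear parabolic equations (Ref.~\onlinecite{henry}, Sec.~8.2). It states that an orbit is exponentially orbitally stable, with asymptotic phase, if the multiplier $1$ is simple and the rest of the spectrum of the period map lies in a disk of radius less than one. It also states that the orbit is unstable if an isolated part of that spectrum lies outside the unit circle. These are the two cases just established, which proves part (iii).

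\end{document}
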